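\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,centering]{geometry}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\calG}{\mathcal G}
\newcommand{\calT}{\mathcal T}
\newcommand{\calN}{\mathcal N}
\newcommand{\frakk}{\mathfrak k}
\newcommand{\frakt}{\mathfrak t}
\newcommand{\frakz}{\mathfrak z}
\newcommand{\frakm}{\mathfrak m}
\newcommand{\bfa}{\mathbf a}
\newcommand{\tS}{\widetilde S}
\newcommand{\pot}[1]{[\![#1]\!]}
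\newcommand{\rpot}[1]{(\!(#1)\!)}

\begin{document}

\title{The normal locus of affine Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to every connected reductive group $G$ over $k\rpot t$ an explicit number $c(G)$, which is infinite exactly when $p\nmid\#\pi_1(G_\der)$. We prove that Schubert varieties at any parahoric level are normal, Cohen--Macaulay, rational and globally $+$-regular outside a closed subset of codimension at least $c(G)$. The bound is attained for every group and every level. We also compute the normal locus of all sufficiently regular Schubert varieties, and of all Schubert varieties of split groups when $p\geq5$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, and put $F=k\rpot t$ and $O=k\pot t$. A connected reductive $F$-group $G$ with a parahoric model $\calG$ has an affine flag variety $\Gr_\calG=LG/L^+\calG$. By a Schubert variety $\Gr_{\calG,\leq w}$ we mean the reduced closure of an Iwahori orbit, so closures of $L^+\calG$-orbits are included. Louren\c co \cite[Theorem 1.1]{Lou23} proved that Schubert varieties are normal, Cohen--Macaulay, rational and globally $+$-regular if $p\nmid\#\pi_1(G_\der)$. Without this hypothesis the conclusion usually fails. Our aim is to find where on the variety it fails. The answer is geometric, so it also covers finite residue fields.

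The relevant invariant comes from maximal tori. Let $H$ be the simply connected cover of $G_\der$, let $T\subset H$ be the centralizer of a maximal split torus, and let $T_G\subset G$ be the corresponding maximal torus. Write $\calT$ and $\calT_G$ for their connected N\'eron models. We have $T=\prod_{a\in\Delta}\Res_{F_a/F}\Gm$, where $\Delta$ is the set of simple relative roots and $F_a=k\rpot{t_a}$ is a finite separable extension of $F$ with ring of integers $O_a$. Set
\begin{equation}\label{eq_k}
\frakk=\ker\big(\Lie T/\Lie\calT\to\Lie T_G/\Lie\calT_G\big)\subset\bigoplus_{a\in\Delta}F_a/O_a .
\end{equation}
For $x\in\frakk$, let $n_a(x)\geq0$ be the pole order in $t_a$ of its $a$-th coordinate. We define
\begin{equation}
c(G)=2\min_{0\neq x\in\frakk}\ \sum_{a\in\Delta}n_a(x).
\end{equation}

\begin{theorem}\label{thm_codim}
Let $G$, $\calG$, $w$ and $p$ be arbitrary. The normal locus of $\Gr_{\calG,\leq w}$ equals its Cohen--Macaulay locus, and it is rational and globally $+$-regular. Its complement has codimension at least $c(G)$. The codimension is exactly $c(G)$ once the distance from $w$ to the walls of the Weyl chambers exceeds a constant depending only on $G$.
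\end{theorem}

We have $c(G)=\infty$ if and only if $p\nmid\#\pi_1(G_\der)$, and in that case Theorem \ref{thm_codim} is the theorem of \cite{Lou23}. We use the latter, for the group $H$, as an input. If $G$ is split, then $c(G)/2$ is the least semisimple rank of a Levi subgroup $M$ with $p\mid\#\pi_1(M_\der)$. Here are some values.
\[
\begin{array}{c|cccccc}
G&\mathrm{SL}_n/\mu_d&\mathrm{SO}_{2n+1}&\mathrm{PSp}_{2n}&\mathrm{SO}_{2n}&E_6^{\mathrm{ad}}&E_7^{\mathrm{ad}}\\\hline
p&p\mid d&2&2&2&3&2\\
c(G)&2(n-n/p)&2&2\lceil n/2\rceil&4&8&6
\end{array}
\]

Let us recall the earlier work. For $p\nmid\#\pi_1(G_\der)$, normality is due to Faltings \cite{Fal03} for split groups and to Pappas--Rapoport \cite{PR08} for tame groups. Wild groups were settled in \cite{FHLR22,CL25,Lou23}. Haines--Louren\c co--Richarz \cite{HLR18} discovered the non-normal Schubert varieties and gave a normality criterion in terms of tangent spaces. They also observed that these varieties are regular in codimension one, and hence not Cohen--Macaulay. Bieker--Richarz \cite{BR23} classified the normal Schubert varieties in the affine Grassmannian of a split group. Bieker \cite{Bie25} extended this to twisted affine Grassmannians of tame groups, by means of the fundamental group of a Levi subgroup. The role of Levi subgroups is thus theirs, and we regard the split hyperspecial case of our results as essentially contained in their work. The new feature here is a description, point by point, at arbitrary level and for arbitrary ramification.

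To state it, we may pass to Iwahori level and to the neutral component. There the Schubert varieties $S_w$ are indexed by the affine Weyl group $W=\Lambda\rtimes W_0$. The translation lattice $\Lambda=T(F)/\calT(O)$ has a basis $(e_a)_{a\in\Delta}$ given by the uniformizers $t_a$, and we order it coordinatewise. Put $\nu(x)=\sum_an_a(x)e_a$, and let $\calN$ be the finite set of minimal elements of $\{\nu(x):0\neq x\in\frakk\}$. Let $*$ denote the Demazure product. For $\nu\geq0$ in $\Lambda$ and $v,w\in W$, we write
\begin{equation}\label{eq_prec}
v\preceq_\nu w\quad\Longleftrightarrow\quad t^{\sigma(\lambda+\nu)}*v\leq t^{\sigma\lambda}*w\ \text{ for all }\sigma\in W_0 .
\end{equation}
Here $\lambda$ is any element such that $\lambda$ and $\lambda+\nu$ are strictly dominant. We also define $w_\sigma$ by $t^{\sigma\lambda}*w=t^{\sigma\lambda}w_\sigma$. Neither notion depends on $\lambda$, and $w_\sigma$ can be read off from a reduced word. This is explained in Section \ref{sec_alcoves}, where $N$-regular and shrunken elements are also defined.

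\begin{theorem}\label{thm_locus}
Let $v\leq w$ in $W$.
\begin{enumerate}
\item If $S_w$ is not normal at $v$, then $v\preceq_\nu w$ for some $\nu\in\calN$.
\item There is an $N$, depending only on $G$, such that the converse holds whenever $v$ or $w$ is $N$-regular. If $w$ is $N$-regular, the non-normal locus of $S_w$ is
\[
\bigcup_{\sigma\in W_0}\ \bigcup_{\nu\in\calN}S_{t^{-\sigma\nu}w_\sigma}.
\]
\item Assume that $G$ is split. If $p\geq5$, or if all simple factors of $H$ have type $A$, the converse holds for all $v$ and $w$. For any $p$ and any type, it holds if $v$ is shrunken or if $S_w$ is stable under a special parahoric subgroup containing the Iwahori subgroup.
\end{enumerate}
\end{theorem}

The converse of (1) is false for general $G$, as Section \ref{sec_example} shows, so some hypothesis is needed in (2). We do not know whether it holds for all split groups. The cases left open are the factors of type $B$, $C$, $D$, $E_7$ for $p=2$ and of type $E_6$ for $p=3$, with both $v$ and $w$ close to a wall.

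The proof starts from the criterion of \cite{HLR18}, which asks whether a nonzero vector of $\frakk$ is tangent to a Schubert variety of $H$. We replace that variety by the closure of a semi-infinite orbit. For such a closure, we show that an infinitesimal point of $LT$ lies on it exactly when the fundamental weights have small enough poles at that point. The idea of controlling semi-infinite orbits by poles of extremal matrix coefficients comes from Finkelberg--Mirkovi\'c \cite{FM99} and Mirkovi\'c--Vilonen \cite{MV07}, and \eqref{eq_prec} is a form of Lusztig's generic order \cite{Lus80}. Except in part (3), we use neither loop rotation nor negative loop groups. This is why wild groups need no separate treatment.

\section{Affine flag varieties}

\subsection{Loop groups}
By Steinberg's theorem, $H$ is quasi-split. Let $B=TU$ be the Borel subgroup defined by $\Delta$, and let $U^-$ be the opposite unipotent group. The projection $\omega_a\colon T\to\Res_{F_a/F}\Gm$ is given by a fundamental weight with field of definition $F_a$, see \cite[4.4.16]{BT84}. We represent $\lambda=\sum n_ae_a\in\Lambda$ by $t^\lambda=(t_a^{n_a})_a\in T(F)$, and we put $|\lambda|=\sum n_a$.

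Fix an alcove $\bfa$ in the apartment of $T$. Let $I\subset LH$ be its Iwahori subgroup, and put $\Fl=LH/I$ and $I_v=\dot vI\dot v^{-1}$ for $v\in W$. We have the Iwahori decomposition
\begin{equation}\label{eq_iwahori}
I_v=(I_v\cap LU)\times L^+\calT\times(I_v\cap LU^-).
\end{equation}
The corresponding subgroup of $LG$ has the same outer factors, with $L^+\calT_G$ in the middle. Write $\Fl_G$ for the flag variety of $G$ at this level. For $w\in W$, let $\tS_w\subset\Fl$ and $S_w\subset\Fl_G$ be the Schubert varieties. The proper map $\pi\colon\tS_w\to S_w$ is an isomorphism on each cell. It is therefore finite, birational and bijective. We shall use the following known result.

\begin{theorem}[{\cite[Theorem 1.1 and Section 2.2]{Lou23}}]\label{thm_input}
The variety $\tS_w$ is normal, and it is Frobenius split compatibly with its Schubert subvarieties. The normalization of every Schubert variety $\Gr_{\calG,\leq w}$ is Cohen--Macaulay, rational and globally $+$-regular.
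\end{theorem}

The Demazure product $y*w$ is the largest element of the form $y'w'$ with $y'\leq y$ and $w'\leq w$. It is associative and monotone in both arguments, and it equals $y'w$ for some $y'\leq y$. Geometrically, we have
\begin{equation}\label{eq_demazure}
I\dot y'\tS_w\subset\tS_{y*w}\qquad\text{for all }y'\leq y .
\end{equation}

\subsection{Tangent spaces}
For every $v\in W$, the space $T_v\Fl=\Lie H/\Lie I_v$ contains $\Lie T/\Lie\calT$, and hence $\frakk$. Part (1) of the next lemma is the criterion of \cite{HLR18}, applied at an arbitrary point.

\begin{lemma}\label{lem_tangent}
Let $v\leq w$.
\begin{enumerate}
\item The variety $S_w$ is normal at $v$ if and only if $\frakk\cap T_v\tS_w=0$.
\item The group $W_0$ fixes $\frakk$ pointwise. If $x\in\frakk\cap T_v\tS_w$, then $x\in T_{y*v}\tS_{y*w}$ for all $y\in W$.
\item We have $\frakk=0$ if and only if $p\nmid\#\pi_1(G_\der)$.
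\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Theorem \ref{thm_input}, $\pi$ is the normalization. Being finite and bijective, it is a closed immersion near $v$ if and only if its differential at $v$ is injective. In that case it is an isomorphism near $v$, since $S_w$ is reduced. By \eqref{eq_iwahori}, the kernel of $T_v\Fl\to T_v\Fl_G$ is $\frakk$.

(2) Let $n\in H(F)$ normalize $T$. As $T_G$ acts on $H$ by conjugation, the endomorphism $\tau\mapsto n\tau n^{-1}\tau^{-1}$ of $T$ factors through a homomorphism $T_G\to T$. The latter extends to connected N\'eron models. Hence $\Ad(n)-1$ kills $\frakk$. Now write $y*v=y'v$ with $y'\leq y$, translate by $\dot y'$, and apply \eqref{eq_demazure}.

(3) Put $\frakz=\ker(X_*(T)\otimes k\to X_*(T_G)\otimes k)$. The torsion subgroup of $X_*(T_G)/X_*(T)$ has order $\#\pi_1(G_\der)$, so $\frakz=0$ if and only if $p\nmid\#\pi_1(G_\der)$. If $\frakz\neq0$, then $\Lie T\to\Lie T_G$ kills an $F$-line, and $\frakk\neq0$. For the converse, let $F'/F$ be a finite Galois extension splitting $G$, with ring of integers $O'$. Every character $T_G\to\Res_{F'/F}\Gm$ extends to connected N\'eron models, so $\Lie\calT_G\subset X_*(T_G)\otimes O'$. Since $F_a\cap O'=O_a$, we obtain an injection
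\begin{equation}\label{eq_k_split}
\frakk\hookrightarrow\frakz\otimes_kF'/O'.\qedhere
\end{equation}
\end{proof}

If $G$ is split, then $\frakk=\frakz\otimes_kF/O$. Every $\nu\in\calN$ is then of the form $\nu(ht^{-1})$ with $0\neq h\in\frakz$, and $\nu(ht^{-1})$ is the sum of the simple coroots that occur in $h$. Thus $c(G)/2$ is the least size of a set of simple coroots which is linearly dependent in $X_*(T_G)\otimes k$. This gives the description by Levi subgroups and the table in the introduction. For example, if $G=\mathrm{SL}_n/\mu_d$ and $p\mid d$, then $\frakz$ is spanned by $\sum_ii\alpha_i^\vee$.

\subsection{Alcoves}\label{sec_alcoves}
Take a special vertex of $\bfa$ as the origin. Then $W$ is the affine Weyl group of a reduced root system $\Sigma$ with coroot lattice $\Lambda$. We let $t^\lambda$ act as translation by $\lambda$. The $e_a$ form a basis of $\Lambda$ and are proportional to the simple relative coroots. They are therefore the simple coroots of a positive system $\Sigma^+$. We write $\lambda\gg0$ if $\langle\alpha,\lambda\rangle$ is large enough for all $\alpha\in\Sigma^+$.

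For $\alpha\in\Sigma$ and $v\in W$, let $k_\alpha(v)$ be the integer with $k_\alpha(v)<\alpha<k_\alpha(v)+1$ on $v\bfa$. We call $v$ \emph{$N$-regular} if $|\alpha|>N$ on $v\bfa$ for all $\alpha\in\Sigma$. We call it \emph{shrunken} if $k_\alpha(v)\neq k_\alpha(1)$ for all $\alpha\in\Sigma$. For $\sigma\in W_0$, put
\[
W^\sigma=\{v\in W: k_\alpha(v)\geq k_\alpha(1)\text{ for all }\alpha\in\sigma\Sigma^+\}.
\]
If $v\bfa$ lies in the Weyl chamber of $\sigma\Sigma^+$, then $v\in W^\sigma$. So the sets $W^\sigma$ cover $W$. For $1$-regular $v$, the converse implication holds too. Conjugation by a dominant translation contracts $LU$ and expands $LU^-$. Accordingly,
\begin{equation}\label{eq_chamber}
I_v\cap LU\subset I\quad\text{and}\quad I\cap LU^-\subset I_v\qquad\text{for }v\in W^1 .
\end{equation}

A crossing of a wall is \emph{$\sigma$-positive} if it increases $k_\alpha$ for some $\alpha\in\sigma\Sigma^+$. Given a reduced word for $w$, start at $\bfa$ and read the word from left to right. Perform each crossing that would be $\sigma$-positive, and skip the other letters. Let $w_\sigma$ be the product of the letters that were kept. This is a folded gallery in the sense of \cite{GL05}. Clearly $w_\sigma\in W^\sigma$ and $w_\sigma\leq w$, and $w_\sigma=w$ if $w\in W^\sigma$.

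\begin{lemma}\label{lem_alcoves}
Let $\sigma\in W_0$.
\begin{enumerate}
\item If $y$ and $t^{\sigma\nu}y$ lie in $W^\sigma$, then $\ell(t^{\sigma\nu}y)=\ell(y)+2|\nu|$. If $y,y'\in W^\sigma$ and $\lambda$ is dominant, then $y\leq y'$ if and only if $t^{\sigma\lambda}y\leq t^{\sigma\lambda}y'$.
\item If $y\in W$ and $\nu\geq0$, then $t^{\sigma\lambda}y\leq t^{\sigma(\lambda+\nu)}y$ for $\lambda\gg0$.
\item If $\lambda$ is strictly dominant, then $t^{\sigma\lambda}*w=t^{\sigma\lambda}w_\sigma$.
\item There is a constant $d$, depending only on $\Sigma$, such that $w_\sigma$ is $N$-regular whenever $w$ is $(N+d)$-regular.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On $W^\sigma$ we have $\ell(y)=\sum_{\alpha\in\sigma\Sigma^+}(k_\alpha(y)-k_\alpha(1))$, which gives the length formula. In particular, lengths add in the products $t^{\sigma\lambda}y$ and $t^{\sigma\lambda}y'$. The second claim then follows from the lifting property of the Bruhat order.

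(2) It suffices to show that $y\leq t^{\sigma e_a}y$ for $y\in W^\sigma$. Let $\alpha\in\sigma\Sigma^+$ have coroot $\sigma e_a$, and put $m=k_\alpha(y)$. The translation $t^{\sigma e_a}$ is the reflection in $\alpha=m+1$ followed by the reflection in $\alpha=m+2$. Each is applied to an alcove on the same side of its wall as $\bfa$, so each goes up in the Bruhat order.

(3) Let $y\in W^\sigma$ and let $s$ be a simple reflection. We have $t^{\sigma\lambda}ys>t^{\sigma\lambda}y$ exactly when $t^{-\sigma\lambda}\bfa$ and $y\bfa$ lie on the same side of the wall between $y\bfa$ and $ys\bfa$. Now $k_\alpha(t^{-\sigma\lambda})<k_\alpha(y)$ for all $\alpha\in\sigma\Sigma^+$. So this happens exactly when the crossing from $y\bfa$ to $ys\bfa$ is $\sigma$-positive. The claim follows by induction along the word.

(4) Put $r=\#\Sigma^+$. At the start, all crossings of the gallery still to be read are $\sigma'$-positive for a single $\sigma'$. Skipping a letter with root $\alpha$ reflects the rest of the gallery, and so replaces $\sigma'$ by $s_\alpha\sigma'$. The root $\alpha$ separates the chambers of $\sigma'$ and $\sigma$, so $s_\alpha\sigma'$ is strictly closer to $\sigma$. Hence at most $r$ letters are skipped.

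Write $w\in W_0t^\mu W_0$ and $w_\sigma\in W_0t^{\mu'}W_0$ with $\mu,\mu'$ dominant. Then $\mu-\mu'\geq0$, because $w_\sigma\leq w$. The lengths of $w$ and $w_\sigma$ differ from $2|\mu|$ and $2|\mu'|$ by at most $r$. Thus $2|\mu-\mu'|\leq3r$, and $\mu-\mu'$ lies in a fixed finite set.
\end{proof}

By (3), our two definitions of $w_\sigma$ agree, and \eqref{eq_prec} reads $t^{\sigma(\lambda+\nu)}v_\sigma\leq t^{\sigma\lambda}w_\sigma$. By (1), this condition does not depend on $\lambda$.

\begin{lemma}\label{lem_prec}
Assume that $v\preceq_\nu w$. Then $v\leq w$ and $\ell(w)-\ell(v)\geq2|\nu|$. Moreover, $y*v\preceq_\nu y*w$ for all $y\in W$.
\end{lemma}

\begin{proof}
Choose $\sigma$ with $v\in W^\sigma$. For $\lambda\gg0$ we have $t^{\sigma\lambda}v\leq t^{\sigma(\lambda+\nu)}v\leq t^{\sigma\lambda}w_\sigma$. Lemma \ref{lem_alcoves}(1) gives $v\leq w_\sigma\leq w$ and $\ell(v)+2|\nu|\leq\ell(w_\sigma)\leq\ell(w)$.

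For the last claim, we may assume that $y=s$ is a simple reflection, with image $\bar s\in W_0$. Let $\sigma\in W_0$ be arbitrary and let $\mu\in\{\lambda,\lambda+\nu\}$. If $s\notin W^\sigma$, then $t^{\sigma\mu}*s=t^{\sigma\mu}$. Otherwise $t^{\sigma\mu}*s=t^{\sigma\mu}s=s*t^{\bar s\sigma\mu}$. So the inequality for $(s*v,s*w)$ and $\sigma$ follows from the inequality for $(v,w)$ and either $\sigma$ or $\bar s\sigma$.
\end{proof}

\section{Semi-infinite orbits}

We now determine which infinitesimal points of $LT$ move a given fixed point into the closure of a given $LU$-orbit, and we deduce both theorems. We assume no relation between $B$ and $\bfa$. Everything therefore applies equally to the Borel subgroups $\sigma B\sigma^{-1}$.

\subsection{Preparations}
For $a\in\Delta$, let $D_a\colon H\to\Res_{F_a/F}\mathbb A^1$ be the matrix coefficient of a lowest weight vector of weight $-\omega_a$. It is determined by
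\begin{equation}\label{eq_minor}
D_a(u\tau u^-)=\omega_a(\tau)^{-1}\qquad(u\in U,\ \tau\in T,\ u^-\in U^-).
\end{equation}
For $g\in LH(R)$, we have $D_a(g)\in R\rpot{t_a}$. An element of $H(F)$ lies in the big cell $UTU^-$ if and only if no $D_a$ vanishes on it.

An \emph{infinitesimal point} of $LT$ is an element $z\in LT(R)$ that reduces to $1$ modulo the maximal ideal, where $R$ is a finite local $k$-algebra. We put $\nu(z)=\sum n_ae_a$, where $n_a\geq0$ is the pole order of $\omega_a(z)^{-1}\in R\rpot{t_a}$. If $x\in\frakk$ and $z=1+\epsilon x$ for a lift of $x$ to $\Lie T$, then $\nu(z)=\nu(x)$. By Lemma \ref{lem_tangent}(2), the same invariant computed for $\sigma B\sigma^{-1}$ is $\sigma\nu(x)$.

Put $U_\lambda=t^{-\lambda}(I\cap LU)t^\lambda$. These group schemes increase as $\lambda$ becomes more dominant, and their union is $LU$. For $y\in W$ and $\lambda$ with $t^\lambda y\in W^1$, the variety
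\[
Y_{y,\lambda}=t^{-\lambda}\tS_{t^\lambda y}
\]
is the reduced closure of $U_\lambda y$, by \eqref{eq_iwahori} and \eqref{eq_chamber}. The ind-scheme $Y_y=\varinjlim_\lambda Y_{y,\lambda}$ is stable under $LU$ and $L^+\calT$. We have $Y_y\subset Y_{y'}$ if $t^\lambda y\leq t^\lambda y'$ for $\lambda\gg0$.

\begin{lemma}\label{lem_contract}
Let $Y\subset\Fl$ be a closed $L^+\calT$-stable subscheme. Let $\tau\in LT(R)$, $u^-\in LU^-(R)$ and $v\in W$. If $\tau u^-v\in Y(R)$, then $\tau v\in Y(R)$.
\end{lemma}

\begin{proof}
A strictly antidominant $F$-rational cocharacter of $T$ gives a map $\gamma\colon\mathbb G_{\mathrm m,k}\to L^+\calT$. We have $\gamma(c)\tau u^-v=\tau\gamma(c)u^-\gamma(c)^{-1}v$. This extends to a morphism $\mathbb A^1_R\to\Fl$ with value $\tau v$ at $c=0$. The extension factors through $Y$, because $\mathbb G_{\mathrm m,R}$ is schematically dense in $\mathbb A^1_R$.
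\end{proof}

\subsection{Poles}
We first bound the poles of the infinitesimal points on a Schubert variety.

\begin{proposition}\label{prop_upper}
Let $z$ be an infinitesimal point with $zv\in\tS_w(R)$, and let $0\leq\nu\leq\nu(z)$. Then $t^{\lambda+\nu}v\leq t^\lambda*w$ for $\lambda\gg0$.
\end{proposition}

\begin{proof}
Let $X\subset LH$ be the preimage of $\tS_w$ under $g\mapsto gv$. It is an $I_v$-torsor over $\tS_w$, so it is a quasi-compact integral scheme whose $k$-points are dense. Let $m_a$ be the pole order of $D_a|_X\in\mathcal O(X)\rpot{t_a}$, and put $\nu'=\sum m_ae_a$. Since $z\in X(R)$, we have $\nu(z)\leq\nu'$.

Choose $g\in X(k)$ at which the leading coefficients of all the $D_a|_X$ are nonzero. Then $g=u\tau u^-$ lies in the big cell, and $\tau\in t^{\nu'}\calT(O)$ by \eqref{eq_minor}. For $\lambda\gg0$ we have $t^\lambda u^{-1}t^{-\lambda}\in I$. By \eqref{eq_demazure},
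\[
t^\lambda\tau u^-v=(t^\lambda u^{-1}t^{-\lambda})\,t^\lambda gv\in\tS_{t^\lambda*w}.
\]
Lemma \ref{lem_contract} gives $t^{\lambda+\nu'}v\leq t^\lambda*w$. We conclude by Lemma \ref{lem_alcoves}(2).
\end{proof}

On a semi-infinite orbit closure, there is no further constraint.

\begin{proposition}\label{prop_lower}
For every infinitesimal point $z$ and every $y\in W$, we have $zy\in Y_{t^{\nu(z)}y}(R)$.
\end{proposition}

\begin{proof}
We first claim that $zy\in Y_{y'}(R)$ implies $z\cdot(Y_y)_R\subset(Y_{y'})_R$. Given $\lambda$, choose $\lambda'$ with $zy\in Y_{y',\lambda'}(R)$ and $z(U_\lambda)_Rz^{-1}\subset(U_{\lambda'})_R$. Then $z$ maps the orbit $(U_\lambda y)_R$ into $(Y_{y',\lambda'})_R$. This orbit is schematically dense in $(Y_{y,\lambda})_R$, which proves the claim. Consequently, the pairs $(z,\nu)$ such that $zy\in Y_{t^\nu y}(R)$ for all $y$ are closed under $(z,\nu)(z',\nu')=(zz',\nu+\nu')$.

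Membership in a closed subscheme can be tested after an injective extension of $R$. By Weierstrass preparation, after a finite free extension we can write
\[
\omega_a(z)^{-1}=\varepsilon_a\prod_{j=1}^{n_a}(1-c_{a,j}/t_a),
\]
with $\varepsilon_a\in R\pot{t_a}^\times$ and $c_{a,j}$ nilpotent. The units $\varepsilon_a$ define a point of $L^+\calT$, which fixes $y$. Let $z_a(c)$ be the point with $\omega_a(z_a(c))^{-1}=1-c/t_a$ and with trivial other coordinates. It remains to prove that
\begin{equation}\label{eq_one_pole}
z_a(c)\,y\in Y_{y'}(k[c]/c^n)\qquad\text{for all }n,\text{ where }y'=t^{e_a}y .
\end{equation}

By Lemma \ref{lem_alcoves}(2), the point $y$ lies on the irreducible variety $Y_{y',\lambda}$ for some $\lambda$. Choose a $k\pot s$-point of this variety with special point $y$ and generic point in the orbit $U_\lambda y'$. Since $k\pot s$ is strictly henselian, this point has the form $gy$, where $g\in LH(k\pot s)$ and $g\equiv1$ modulo $s$. Over an algebraic closure $K$ of $k\rpot s$, we have $g\in LU(K)\,t^{e_a}I_y(K)$. So \eqref{eq_iwahori} and \eqref{eq_minor} give
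\[
D_a(g)\in t_a^{-1}K\pot{t_a}^\times,\qquad D_b(g)\in K\pot{t_b}^\times\quad(b\neq a).
\]
These series have coefficients in $k\pot s$ and are congruent to $1$ modulo $s$. Hence $D_b(g)$ is a unit of $k\pot{s,t_b}$ for $b\neq a$. Likewise, $D_a(g)$ is a unit of $k\pot{s,t_a}$ times $1-c(s)/t_a$, for some $c(s)\in sk\pot s$. We have $c(s)\neq0$, because $D_a(g)$ has a pole.

Put $R'=k\pot s/c(s)^n$. Over $R'$, the element $g$ is congruent to $1$ modulo nilpotents. It therefore lies in the big cell, say $g=u\tau u^-$, and $\tau\in z_a(c(s))L^+\calT(R')$. As $Y_{y'}$ is $LU$-stable, it contains $\tau u^-y$. By Lemma \ref{lem_contract}, it contains $\tau y=z_a(c(s))y$. The map $k[c]/c^n\to R'$ sending $c$ to $c(s)$ is injective, so \eqref{eq_one_pole} follows.
\end{proof}

\begin{corollary}\label{cor_regular}
Let $z$ be an infinitesimal point and put $\nu=\nu(z)$. There is an $N$ such that, for every $N$-regular $v\in W^1$ and every $w\in W$, we have $t^\nu v\in W^1$ and
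\[
zv\in\tS_w(R)\quad\Longleftrightarrow\quad t^\nu v\leq w .
\]
\end{corollary}

\begin{proof}
For large $N$, we have $v=t^\lambda y$ with $y\in W_0$ and $\lambda\gg0$. In particular $t^\nu v\in W^1$. Proposition \ref{prop_lower}, applied to the finitely many $y\in W_0$, gives $zy\in Y_{t^\nu y,\lambda}(R)$. Multiplying by $t^\lambda$, we get $zv\in\tS_{t^\nu v}(R)$. This proves the implication from right to left. Conversely, if $zv\in\tS_w(R)$, then Proposition \ref{prop_upper} gives $t^{\lambda'}t^\nu v\leq t^{\lambda'}w_1$ for $\lambda'\gg0$. Hence $t^\nu v\leq w_1\leq w$ by Lemma \ref{lem_alcoves}(1).
\end{proof}

\subsection{The normal locus}
We can now prove the statements that concern all groups.

\begin{proof}[Proof of Theorem \ref{thm_locus}(1)]
By Lemma \ref{lem_tangent}(1), there is a nonzero $x\in\frakk\cap T_v\tS_w$. Choose $\nu\in\calN$ with $\nu\leq\nu(x)$. Fix $\sigma\in W_0$ and a strictly dominant $\lambda$. By Lemmas \ref{lem_tangent}(2) and \ref{lem_alcoves}(3), the vector $x$ is tangent to $\tS_{t^{\sigma\lambda}w_\sigma}$ at $t^{\sigma\lambda}v_\sigma$. Proposition \ref{prop_upper} for $\sigma B\sigma^{-1}$ gives
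\[
t^{\sigma(\lambda'+\lambda+\nu)}v_\sigma\leq t^{\sigma(\lambda'+\lambda)}w_\sigma\qquad\text{for }\lambda'\gg0 .
\]
As $\sigma$ was arbitrary, $v\preceq_\nu w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_locus}(2)]
For each $\nu\in\calN$, choose $x_\nu\in\frakk$ with $\nu(x_\nu)=\nu$. Apply Corollary \ref{cor_regular} to the finitely many points $1+\epsilon x_\nu$ and Borel subgroups $\sigma B\sigma^{-1}$. We obtain an $N_0\geq1$ such that, for all $\sigma$, all $\nu\in\calN$ and all $N_0$-regular $y\in W^\sigma$, we have $t^{\sigma\nu}y\in W^\sigma$ and
\begin{equation}\label{eq_nonnormal}
t^{\sigma\nu}y\leq w\quad\Longrightarrow\quad y\leq w\text{ and }S_w\text{ is not normal at }y .
\end{equation}
By Lemma \ref{lem_alcoves}(4), we can choose $N\geq N_0$ with the following property. If $w$ is $N$-regular, then each $t^{-\sigma\nu}w_\sigma$ is an $N_0$-regular element of $W^\sigma$.

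Suppose that $v\preceq_\nu w$, and choose $\sigma$ with $v\in W^\sigma$. Then
\begin{equation}\label{eq_own_chamber}
t^{\sigma(\lambda+\nu)}v\leq t^{\sigma\lambda}w_\sigma\qquad\text{for }\lambda\gg0 .
\end{equation}
If $v$ is $N$-regular, we cancel $t^{\sigma\lambda}$ by Lemma \ref{lem_alcoves}(1) and get $t^{\sigma\nu}v\leq w_\sigma\leq w$. By \eqref{eq_nonnormal}, $S_w$ is not normal at $v$.

Now let $w$ be $N$-regular. By \eqref{eq_nonnormal}, $S_w$ is not normal at any of the points $t^{-\sigma'\nu'}w_{\sigma'}$ with $\sigma'\in W_0$ and $\nu'\in\calN$. The non-normal locus is closed and $I$-stable, so it contains the union in the statement. Cancelling $t^{\sigma(\lambda+\nu)}$ in \eqref{eq_own_chamber} gives $v\leq t^{-\sigma\nu}w_\sigma$, so $v$ belongs to this union. Together with part (1), this proves both the converse and the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_codim}]
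Put $X=\Gr_{\calG,\leq w}$. Its preimage under the smooth surjection $\Fl_G\to\Gr_\calG$ is a Schubert variety. After right translation by an element of length zero, it is some $S_{w'}$ with $w'\in W$. The alcoves of $w$ and $w'$ are at bounded distance, and the non-normal loci of $X$ and $S_{w'}$ have the same codimension.

The non-normal locus of $S_{w'}$ is a union of Schubert varieties $S_v$. By Theorem \ref{thm_locus}(1) and Lemma \ref{lem_prec}, each of them has codimension at least $\min_{\nu\in\calN}2|\nu|=c(G)$. If $w'$ is $N$-regular and lies in $W^\sigma$, then the locus contains $S_{t^{-\sigma\nu}w'}$ for every $\nu\in\calN$. This subvariety has codimension $2|\nu|$ by Lemma \ref{lem_alcoves}(1), so the bound is attained.

The normal locus of $X$ is an open subscheme of the normalization. It is therefore Cohen--Macaulay and rational by Theorem \ref{thm_input}. It is also globally $+$-regular, because its finite covers extend to finite covers of the normalization by Zariski's main theorem. Finally, $c(G)\geq2$, so $X$ is regular in codimension one. By Serre's criterion, $X$ is normal at every Cohen--Macaulay point.
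\end{proof}

\subsection{Split groups}
In this subsection $H$ is split, and we put $\frakt=X_*(T)\otimes k$. Loop rotation now allows us to come close to the walls.

\begin{proposition}\label{prop_split}
Let $h\in\frakt$ be fixed by $W_0$, and let $\nu$ be the sum of the simple coroots occurring in $h$. Assume that $v\preceq_\nu w$. Then $ht^{-1}\in T_v\tS_w$ in each of the following cases:
\begin{enumerate}
\item[(a)] $v$ is shrunken;
\item[(b)] $\tS_w$ is stable under the parahoric subgroup of a special vertex of $\bfa$;
\item[(c)] $H=\mathrm{SL}_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Changing $B$, we may assume that $v\in W^1$. Let $I^{--}\subset LH$ be the strictly negative loop group opposite to $I$. Put $V=\dot vI^{--}\dot v^{-1}$, $V_1=V\cap I$ and $V_2=V\cap I^{--}$. The orbit map identifies $V$ with an open neighborhood of $v$ in $\Fl$, and multiplication gives $V\simeq V_1\times V_2$, see \cite{Fal03} and \cite[Section 3]{dCHL18}. As in \cite[Lemma A.4]{KL79}, we get $\tS_w\cap V=V_1\times\Omega$ for an irreducible affine variety $\Omega\subset V_2$ containing $1$.

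The product of the constant maximal torus and the group of loop rotations acts on $\Omega$. Let $\frakm\subset\mathcal O(\Omega)$ be the ideal of $1$. The weights of $\frakm/\frakm^2$ are affine roots, real or imaginary, which are positive on both $\bfa$ and $v\bfa$. The minimal imaginary root $\delta$ is the constant function $1$ on the apartment. If $\delta$ were a sum of two or more such weights, each summand $\beta$ would be a real root with $0<\beta<1$ on both alcoves. This is impossible, as $v$ is shrunken. So $\delta$ is not a weight of $\frakm^j/\frakm^{j+1}$ for any $j\geq2$. Hence a function of weight $\delta$ on $\Omega$ is zero as soon as its differential at $1$ is zero.

Suppose that $ht^{-1}\notin T_v\tS_w$. Choose a linear form $\sum_ac_a\,d\omega_a$ on $\frakt$ which is nonzero on $h$ and vanishes on all $h'$ with $h't^{-1}\in T_v\tS_w$. For $g\in V$, let $f(g)$ be the coefficient of $t^{-1}$ in $\sum_ac_aD_a(g)$. The function $f$ has weight $\delta$. Its differential at $1$ is $-\sum_ac_a\,d\omega_a$ on $\frakt t^{-1}$, and it is zero on the other weight spaces. Therefore $f$ vanishes on $\Omega$, while $df(ht^{-1})\neq0$.

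By \eqref{eq_minor}, $f$ is invariant under left translation by $V\cap LU$. This group contains $V_1$ by \eqref{eq_chamber}, so $f$ vanishes on $\tS_w\cap V$. We also have $U(F)=(U(F)\cap V)(U(F)\cap I_v)$, and the second factor preserves $\tS_w$ by \eqref{eq_chamber}. Thus $f$ vanishes at all points of $V$ that lie in $U(F)\tS_w(k)$. In particular, it vanishes on the reduced ind-scheme $Y_{w_1}\cap V$. But $v\preceq_\nu w$ gives $Y_{t^\nu v}\subset Y_{w_1}$, and $ht^{-1}$ is tangent to $Y_{t^\nu v}$ at $v$ by Proposition \ref{prop_lower}. This is a contradiction.

(b) Let $y$ be the longest element in the stabilizer of the special vertex. Then $y*w=w$. Every wall through the vertex separates $\bfa$ from $(y*v)\bfa$, so $y*v$ is shrunken. By Lemma \ref{lem_prec} and (a), $ht^{-1}$ is tangent to $\tS_w$ at $y*v$. Some element of the stabilizer carries $y*v$ to $v$. It preserves $\tS_w$ and fixes $h$.

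(c) All vertices of $\bfa$ are special. Let $y_1,\dots,y_n$ be the longest elements in their stabilizers. By Deodhar's criterion \cite[Theorem 2.6.1]{BB05}, we have $v'\leq w$ if and only if $v'\leq y_i*w$ for all $i$. Thus $\tS_w=\bigcap_i\tS_{y_i*w}$ as sets. The intersection is reduced, by the compatible splitting in Theorem \ref{thm_input}. Hence $T_v\tS_w=\bigcap_iT_v\tS_{y_i*w}$. Since $v\preceq_\nu y_i*w$, each of these spaces contains $ht^{-1}$ by (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_locus}(3)]
Suppose that $v\preceq_\nu w$ with $\nu\in\calN$. Write $\nu=\nu(ht^{-1})$ with $0\neq h\in\frakz$. By Lemma \ref{lem_tangent}, $h$ is fixed by $W_0$, and it suffices to show that $ht^{-1}\in T_v\tS_w$. The shrunken case and the special case are Proposition \ref{prop_split}(a) and (b).

For the other cases, decompose $H$ into its simple factors $H_j$. The variety $\tS_w$, the relation $\preceq_\nu$ and the vector $h=(h_j)$ decompose accordingly. Each $h_j$ lies in the Lie algebra of the center of $H_j$. For $p\geq5$, this Lie algebra vanishes unless $H_j$ has type $A$. So in every factor either $h_j=0$ or Proposition \ref{prop_split}(c) applies.
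\end{proof}

\subsection{An example at the base point}\label{sec_example}
We close by showing that the converse of Theorem \ref{thm_locus}(1) can fail. Schubert varieties may satisfy equations that do not follow from pole conditions on matrix coefficients, as was found by Besson--Hong--Yu \cite{BHY26}. Here we use such an equation involving a derivative.

Let $p=2$, and let $F'=k\rpot u$ with $u^3=t$ and $O'=k\pot u$. Let $E$ be the split simply connected group of type $E_7$. Put $H=\Res_{F'/F}E$ and $G=H/\mu_2$, where $\mu_2$ is the center of $E_F\subset H$. Then $\Fl$ is the affine flag variety of $E$ in the variable $u$. In Bourbaki's numbering, put
\[
\mu=2\omega_7^\vee=2e_1+3e_2+4e_3+6e_4+5e_5+4e_6+3e_7 .
\]
The reduction $h$ of $\mu$ modulo $2$ spans $\Lie\mu_2$. By \eqref{eq_k_split}, an element of $\frakk$ has the form $fh$ with $f\in F'/O'$ Galois invariant, that is, $f\in F/O$. Conversely, all these elements lie in $\frakk$. So $\calN=\{\nu\}$ with $\nu=3(e_2+e_5+e_7)$.

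Let $w$ be the longest element of $W_0t^\mu W_0$. Since $\nu\leq\mu$, we have $t^{\sigma(\lambda+\nu)}\leq t^{\sigma(\lambda+\mu)}\leq t^{\sigma\lambda}*w$ for all $\sigma$ and $\lambda\gg0$. Thus $1\preceq_\nu w$. We claim that $S_w$ is nevertheless normal.

We have $\langle\omega_7,\mu\rangle=3$, and $|\langle\alpha,\mu\rangle|\leq2$ for all roots $\alpha$ of $E$. Hence every $g\in E(O')\mu(u)E(O')$ satisfies two closed conditions. Its matrix in the $56$-dimensional representation has poles of order at most $3$ in $u$. By the Leibniz rule, $g^{-1}\partial_ug\in\Lie E\otimes F'$ has a pole of order at most $2$. Both conditions hold on the whole preimage of $\tS_w$ in $LH$, since this preimage is reduced.

Suppose that $fh$ is tangent to $\tS_w$ at $1$, with $f\in F$, and take $g=1+\epsilon fh$. As $h$ acts by the identity in the $56$-dimensional representation, the first condition gives $f\in cu^{-3}+O$ for some $c\in k$. Then $g^{-1}\partial_ug$ has polar part $\epsilon cu^{-4}h$, and the second condition forces $c=0$. By Lemma \ref{lem_tangent}(1), $S_w$ is normal at the base point. Its non-normal locus is closed and $I$-stable, and is therefore empty.

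\end{document}
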